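\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\wh}{\widehat}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\varphi}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathcal K}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Matrix Semigroups and Morita Equivalence]{Matrix Semigroups and Morita Equivalence of Universal Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steinberg's theorem that strong Morita equivalence of inverse semigroups passes to Paterson's universal groupoids. An equivalence bimodule for $S$ and $T$ yields an isomorphism between a matrix semigroup over $S$ and one over $T$. The groupoids of these two semigroups are amplifications of those of $S$ and $T$, and the theorem follows. The same isomorphism gives the strong Morita equivalence of the universal and of the reduced $C^*$-algebras without any groupoid theory.
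\end{abstract}

\maketitle

\section{Introduction}
To show that a construction respects Morita equivalence usually takes work, whereas it respects isomorphism automatically. In this article we prove a theorem of Steinberg by turning the Morita equivalence into an isomorphism before the construction is applied.

Steinberg~\cite{Steinberg} defined strong Morita equivalence of inverse semigroups by means of a bimodule with two inner products. His main result~\cite[Theorem~4.7]{Steinberg} is that if $S$ and $T$ are equivalent in this sense, then their universal groupoids $\G(S)$ and $\G(T)$ are Morita equivalent, that is, they have isomorphic amplifications. His proof repeats the construction of the universal groupoid for the bimodule. The bimodule is given two partial orders, which are shown to agree and to admit certain meets. Its elements are made to act as partial homeomorphisms between the two character spaces, compatibly with the order and with both semigroups. The germs of this action are then topologized, and two maps between the resulting amplifications are checked to be well defined, functorial, mutually inverse and continuous.

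That argument appears to have remained the standard one; for instance, it is the reference used in the recent work of Chung, Delf\'in and Wang~\cite{CDW}. Funk, Lawson and Steinberg~\cite{FLS} gave other characterizations of strong Morita equivalence, and Milan and Steinberg~\cite{MS} studied the functoriality of $\G(S)$ with a view to crossed products. Uchimura~\cite{Uchimura} built a bicategory of inverse semigroups and announced an extension of Steinberg's construction to it, in a sequel that we have not seen.

The proof given here (Theorem~\ref{main}) needs no order on the bimodule, no action of it on characters and no germs of its elements. We use the bimodule as the index set for two inverse semigroups of matrices, $S_p$ over $S$ and $T_q$ over $T$, and show that
\[\G(S)[Z_p]\;\cong\;\G_0(S_p)\;\cong\;\G_0(T_q)\;\cong\;\G(T)[Z_q].\]
Here $\G_0$ is the universal groupoid of an inverse semigroup with zero, and the outer terms are amplifications. The middle isomorphism holds because $S_p\cong T_q$, which comes down to three one-line identities (Proposition~\ref{iso}). The outer ones are two instances of a statement about a single inverse semigroup (Proposition~\ref{ampl}). These two propositions are the whole proof, and both are verified from the definitions. In Section~\ref{sec:cstar}, which is not needed for the theorem, we also obtain its corollary on $C^*$-algebras straight from $S_p\cong T_q$.

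Several ingredients are borrowed. The formulas $s\mapsto[x,sy]$ and $t\mapsto\langle xt,y\rangle$ are Steinberg's, and our three identities are essentially those with which he compares idempotent splittings in~\cite[Theorem~5.1]{Steinberg}. The closest construction to $S_p$ is that of Afara and Lawson~\cite[Lemmas~2.3 and~3.4]{AL}. They put a Rees multiplication, with sandwich entries $\langle x,y\rangle$, on the same set of triples and map the result onto $T$ by $(x,s,y)\mapsto[x,sy]$. We instead multiply the triples as matrix units and retain the indices, which makes the semigroup inverse and the map bijective. The principle that Morita equivalence becomes isomorphism on passing to matrices is familiar from Brown, Green and Rieffel~\cite{BGR}. Our contribution is the observation that the amplified groupoids are themselves the groupoids of isomorphic inverse semigroups.

\section{Equivalence bimodules and matrix semigroups}
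Our reference for inverse semigroups is~\cite{Lawson}. A semigroup is inverse if and only if it is regular and its idempotents commute. We write $s^*$ for the inverse of $s$ and $E(S)$ for the semilattice of idempotents of $S$. In the natural partial order, $u\leq s$ means that $u=su^*u$, or equivalently that $u=uu^*s$. One has $esf\leq s$ for all idempotents $e,f$. The following notion is from~\cite[Definition~2.1]{Steinberg}.

\begin{Def}[Equivalence bimodule]
Let $S$ and $T$ be inverse semigroups. An \emph{equivalence bimodule} for them is a set $X$ with commuting actions of $S$ on the left and $T$ on the right, together with surjections $\langle\ ,\ \rangle\colon X\times X\to S$ and $[\ ,\ ]\colon X\times X\to T$, such that
\[\begin{array}{ll@{\qquad\qquad}ll}
(1)&\langle sx,y\rangle=s\langle x,y\rangle, &(4)&[x,yt]=[x,y]t,\\[2pt]
(2)&\langle y,x\rangle=\langle x,y\rangle^*, &(5)&[y,x]=[x,y]^*,\\[2pt]
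(3)&\langle x,x\rangle x=x, &(6)&x[x,x]=x,
\end{array}\]
\[(7)\quad \langle x,y\rangle z=x[y,z]\]
for all $x,y,z\in X$, $s\in S$ and $t\in T$. When such a bimodule exists, $S$ and $T$ are \emph{strongly Morita equivalent}.
\end{Def}

Our matrices have a single entry, and the triple $(x,s,y)$ stands for the matrix with $s$ in row $x$ and column $y$.

\begin{Def}[Matrix semigroup]
Let $S$ be an inverse semigroup and $X$ a set. Call a map $p\colon X\to E(S)$ \emph{cofinal} if each idempotent of $S$ lies below some $p(x)$. For such a map put
\[S_p=\{(x,s,y)\mid x,y\in X,\ s\in p(x)Sp(y)\}\cup\{0\},\]
with $(x,s,y)(y,s',z)=(x,ss',z)$ and all other products equal to $0$. The element $0$ is a new symbol, distinct from every triple even if $S$ has a zero.
\end{Def}

The non-zero idempotents of $S_p$ are the triples $(x,e,x)$ with $e\leq p(x)$, and they commute. Also $(y,s^*,x)$ is an inverse of $(x,s,y)$. Hence $S_p$ is an inverse semigroup. If $u\leq s\in p(x)Sp(y)$, then $u=su^*u=uu^*s$ also lies in $p(x)Sp(y)$. Therefore
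\begin{equation}\label{order}
\{m\in S_p\mid 0\neq m\leq(x,s,y)\}=\{(x,u,y)\mid u\in S,\ u\leq s\}.
\end{equation}

\begin{Prop}\label{iso}
Let $X$ be an equivalence bimodule for $S$ and $T$. Then $p(x)=\langle x,x\rangle$ and $q(x)=[x,x]$ define cofinal maps to $E(S)$ and $E(T)$, and
\[\Theta(x,s,y)=(x,[x,sy],y),\qquad \Theta(0)=0\]
defines an isomorphism $\Theta\colon S_p\to T_q$.
\end{Prop}
\begin{proof}
By (1) and (3), $p(x)\langle x,y\rangle=\langle x,y\rangle$. Taking $y=x$ shows that $p(x)$ is idempotent. Since every idempotent has the form $\langle x,y\rangle$, the same equation shows that $p$ is cofinal. Taking inverses and using (2), we get $\langle x,y\rangle p(y)=\langle x,y\rangle$ for all $x,y$. As $p(x)xt=xt$, it follows that $\langle xt,y\rangle\in p(x)Sp(y)$ for all $t\in T$. In the same way (4)--(6) show that $q$ is a cofinal map to $E(T)$ and that $[x,sy]\in q(x)Tq(y)$ for all $s\in S$.

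Now let $s\in p(x)Sp(y)$, $s'\in p(y)Sp(z)$ and $t\in q(x)Tq(y)$. By (1), (4) and (7),
\begin{gather*}
\langle x[x,sy],y\rangle=\langle p(x)sy,y\rangle=p(x)sp(y)=s,\\
[x,\langle xt,y\rangle y]=[x,xtq(y)]=q(x)tq(y)=t,\\
[x,sy][y,s'z]=[x,sy[y,s'z]]=[x,sp(y)s'z]=[x,ss'z].
\end{gather*}
The first two lines say that $(x,t,y)\mapsto(x,\langle xt,y\rangle,y)$ inverts $\Theta$. Since $\Theta$ leaves the indices unchanged, the third says that it is a homomorphism.
\end{proof}

\begin{Example}[Full corners]
Suppose that $S=SeS$ with $e$ idempotent, and let $T=eSe$. Then $X=Se$ is an equivalence bimodule with $\langle x,y\rangle=xy^*$ and $[x,y]=x^*y$. Here $\Theta(x,s,y)=(x,x^*sy,y)$, so $\Theta$ is conjugation by the diagonal matrix whose entry in position $(x,x)$ is $x$.
\end{Example}

\section{Morita equivalence of groupoids}
We first recall the universal groupoid~\cite{Paterson,Exel}; no countability assumption is needed in this section. A \emph{character} of $E(S)$ is a non-zero homomorphism $\p\colon E(S)\to\{0,1\}$. Under pointwise convergence the characters form a Hausdorff space $\wh{E(S)}$, which is covered by the compact open sets $D(e)=\{\p\mid\p(e)=1\}$. An element $s\in S$ sends $\p\in D(s^*s)$ to the character $s\p\colon e\mapsto\p(s^*es)$.

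The arrows of $\G(S)$ are the germs $\ov{(s,\p)}$ with $\p\in D(s^*s)$. Two germs $\ov{(s,\p)}$ and $\ov{(s',\p')}$ are equal when $\p=\p'$ and $\p(u^*u)=1$ for some $u\leq s,s'$. The unit space is $\wh{E(S)}$, and
\[d\,\ov{(s,\p)}=\p,\qquad r\,\ov{(s,\p)}=s\p,\qquad \ov{(s',s\p)}\cdot\ov{(s,\p)}=\ov{(s's,\p)}.\]
The sets $(s,U)=\{\ov{(s,\p)}\mid\p\in U\}$, with $U\subseteq D(s^*s)$ open, are a basis for a topology making $\G(S)$ an \'etale groupoid, not necessarily Hausdorff.

If $M$ is an inverse semigroup with zero, call a character $\chi$ of $E(M)$ \emph{proper} if $\chi(0)=0$. This excludes only the constant character. We write $\G_0(M)$ for the open subgroupoid of $\G(M)$ formed by the germs at proper characters. It is the usual version of the universal groupoid in the presence of a zero; see~\cite{Exel} or~\cite[Section~4]{MS}.

Let $\G$ be a topological groupoid and $f\colon Z\to\G^0$ a continuous map. The \emph{amplification} $\G[Z]$ is the subspace
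\[\{(z',g,z)\in Z\times\G\times Z\mid r(g)=f(z'),\ d(g)=f(z)\},\]
with unit space $Z$ and product $(z'',g',z')(z',g,z)=(z'',g'g,z)$. We use the same definition of equivalence as~\cite[Definition~4.1]{Steinberg}.

\begin{Def}[Morita equivalence]\label{defME}
Two \'etale groupoids $\G$ and $\mathscr H$ are \emph{Morita equivalent} if $\G[Z]\cong\mathscr H[Z]$ as topological groupoids, for some locally compact space $Z$ with continuous open surjections $\sigma\colon Z\to\G^0$ and $\tau\colon Z\to\mathscr H^0$.
\end{Def}

Given a cofinal map $p\colon X\to E(S)$, form the topological disjoint union
\[Z_p=\coprod_{x\in X}\{x\}\times D(p(x)).\]
It is locally compact Hausdorff. The projection $Z_p\to\wh{E(S)}$ is a local homeomorphism, and it is onto by cofinality. We abbreviate an arrow $((x,r(g)),g,(y,d(g)))$ of the amplification to $(x,g,y)$. Thus, with $X$ discrete, $\G(S)[Z_p]$ is the subspace
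\[\{(x,g,y)\in X\times\G(S)\times X\mid r(g)\in D(p(x)),\ d(g)\in D(p(y))\}.\]

\begin{Prop}\label{ampl}
If $p\colon X\to E(S)$ is cofinal, then $\G_0(S_p)\cong\G(S)[Z_p]$ as topological groupoids.
\end{Prop}
\begin{proof}
We start with the units. For $(x,\p)\in Z_p$ define a proper character $\p_x$ of $E(S_p)$ by $\p_x(x,e,x)=\p(e)$, with value $0$ at all other idempotents. The idempotents $1_x=(x,p(x),x)$ have pairwise products $0$, and every idempotent lies below one of them. So a proper character $\chi$ has $\chi(1_x)=1$ for exactly one $x$, and then $\chi=\p_x$ for exactly one $\p\in D(p(x))$, namely $\p(e)=\chi(x,ep(x),x)$. These formulas are continuous and match the open set $\{x\}\times D(p(x))$ with the open set of proper characters in $D(1_x)$. Hence $(x,\p)\mapsto\p_x$ is a homeomorphism of $Z_p$ onto the unit space of $\G_0(S_p)$.

Let $m=(x,s,y)\in S_p$. As $m^*m=(y,s^*s,y)$, the proper characters on which $m$ acts are the $\p_y$ with $\p\in D(s^*s)$. Moreover $m\p_y=(s\p)_x$, because $m^*(x,e,x)m=(y,s^*es,y)$ and $m^*fm=0$ for all other idempotents $f$. By~\eqref{order}, the elements $(x,s,y)$ and $(x',s',y)$ have the same germ at $\p_y$ if and only if $x=x'$ and $s,s'$ have the same germ at $\p$. Consequently
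\[\Lambda\colon\G_0(S_p)\to\G(S)[Z_p],\qquad \ov{((x,s,y),\p_y)}\mapsto\bigl(x,\ov{(s,\p)},y\bigr)\]
is well defined and injective. It respects $d$ and $r$ under our identification of the units. It respects products, since on both sides these are formed by multiplying the entries from $S$.

The images under $\Lambda$ of the basic open sets are the open sets
\begin{equation}\label{basis}
\{x\}\times(s,U)\times\{y\}\qquad\text{with }s\in p(x)Sp(y),\ U\subseteq D(s^*s)\text{ open}.
\end{equation}
So $\Lambda$ will be onto, and a homeomorphism, once we know that these form a basis of $\G(S)[Z_p]$. Take any $x,y\in X$ and any basic open set $(s,U)$ of $\G(S)$, and put $u=p(x)sp(y)\leq s$. For $\p\in U$ we have
\[\p(u^*u)=(s\p)(p(x))\cdot\p(p(y)).\]
Thus $(x,\ov{(s,\p)},y)$ belongs to $\G(S)[Z_p]$ exactly when $\p\in D(u^*u)$, and in that case $\ov{(s,\p)}=\ov{(u,\p)}$. So $\{x\}\times(s,U)\times\{y\}$ meets $\G(S)[Z_p]$ in $\{x\}\times(u,U\cap D(u^*u))\times\{y\}$, which has the form~\eqref{basis}.
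\end{proof}

\begin{Thm}[Steinberg]\label{main}
If the inverse semigroups $S$ and $T$ are strongly Morita equivalent, then $\G(S)$ is Morita equivalent to $\G(T)$.
\end{Thm}
\begin{proof}
Propositions~\ref{iso} and~\ref{ampl} give isomorphisms of topological groupoids
\[\G(S)[Z_p]\cong\G_0(S_p)\cong\G_0(T_q)\cong\G(T)[Z_q].\]
Let $h\colon Z_p\to Z_q$ be the induced homeomorphism of unit spaces. Take $Z=Z_p$, let $\sigma$ be its projection to $\wh{E(S)}$, and let $\tau$ be $h$ followed by the projection to $\wh{E(T)}$. Both maps are surjective local homeomorphisms. Relabelling the units of $\G(T)[Z_q]$ by $h\inv$, we obtain an isomorphism $\G(S)[Z]\cong\G(T)[Z]$ which is the identity on $Z$.
\end{proof}

When $S$ has a zero, the \emph{ultrafilters} are the proper characters that are maximal in the pointwise order. Exel's \emph{tight groupoid}~\cite{Exel} is the reduction of $\G(S)$ to the closure $Y_S$ of the set of ultrafilters. The next statement is noted without proof in~\cite{Steinberg}.

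\begin{Cor}
Strongly Morita equivalent inverse semigroups with zero have Morita equivalent tight groupoids.
\end{Cor}
\begin{proof}
In the notation above, $h(x,\p)=(x,\psi)$ where $\psi_x=\p_x\circ\Theta\inv$. So $h$ induces order isomorphisms $D(p(x))\to D(q(x))$. These sets are upward closed, and a character is an ultrafilter if and only if exactly one character lies strictly above it. Hence $\sigma(z)$ is an ultrafilter if and only if $\tau(z)$ is. Preimages under continuous open maps commute with closure, so $\sigma\inv(Y_S)=\tau\inv(Y_T)$. This closed subspace $Z'$ of $Z$ is locally compact, and $\sigma,\tau$ restrict to continuous open surjections from $Z'$ to $Y_S,Y_T$. Now restrict the isomorphism $\G(S)[Z]\cong\G(T)[Z]$ to $Z'$.
\end{proof}

\section{Morita equivalence of $C^*$-algebras}\label{sec:cstar}
As in~\cite{Steinberg}, the semigroups are now countable. There, the strong Morita equivalence of the $C^*$-algebras is deduced from Theorem~\ref{main} by way of Paterson's description of them as groupoid algebras~\cite{Paterson} and the equivalence theorems of Renault~\cite{Renault} and Tu~\cite{Tu} for non-Hausdorff groupoids. That deduction still applies. We show here that one can also bypass those results and argue directly from Proposition~\ref{iso}.

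A \emph{representation} of $S$ is a $*$-preserving homomorphism into the bounded operators on a Hilbert space. The algebra $C^*(S)$ is universal for representations. The algebra $C^*_r(S)$ is generated by the regular representation $\lambda$ on $\ell^2(S)$, where $\lambda(s)\delta_u$ is $\delta_{su}$ if $s^*su=u$ and is $0$ otherwise.

Let $A$ be either algebra and let $p\colon X\to E(S)$ be cofinal. Write $\K$ for the compact operators on $\ell^2(X)$ and $E_{xy}$ for the matrix units. Define a $*$-preserving homomorphism $j\colon S_p\to A\otimes\K$ by
\[j(x,s,y)=s\otimes E_{xy},\qquad j(0)=0,\]
and extend it linearly. The closed span of $j(S_p)$ is the corner $A_p=P(A\otimes\K)P$ cut out by the multiplier projection $P=\sum_xp(x)\otimes E_{xx}$. We show that its norm depends only on the semigroup $S_p$.

\begin{Prop}\label{norms}
Let $X$ be countable and $b\in\mathbb CS_p$.
\begin{enumerate}
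\item If $A=C^*_r(S)$, then $\|j(b)\|$ is the norm of the restriction of $\lambda(b)$ to $\ell^2(S_p\setminus\{0\})$.
\item If $A=C^*(S)$, then $\|j(b)\|$ is the supremum of $\|\pi(b)\|$ over the representations $\pi$ of $S_p$ with $\pi(0)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The algebra $A\otimes\K$ acts faithfully on $\ell^2(S)\otimes\ell^2(X)$. For $z\in X$, let $H_z$ be the closed span of the vectors $\delta_u\otimes\delta_y$ with $(y,u,z)\in S_p$. Each $H_z$ is invariant under $A_p$, and by cofinality the $H_z$ together span a dense subspace of the range of $P$. So the representation of $A_p$ on the external direct sum $\bigoplus_zH_z$ is faithful, hence isometric. The unitary $\ell^2(S_p\setminus\{0\})\to\bigoplus_zH_z$ sending $\delta_{(y,u,z)}$ to $\delta_u\otimes\delta_y\in H_z$ intertwines $\lambda(b)$ with $j(b)$.

(2) Composing $j$ with a faithful representation of $A\otimes\K$ shows that $\|j(b)\|$ is at most the supremum. Conversely, let $\pi$ be a representation of $S_p$ on $H$ with $\pi(0)=0$. Identify $X$ with an initial segment of $\mathbb N$ and orthogonalize in the usual way:
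\[g_k=p(k)\prod_{l<k}(1-p(l))\in\mathbb CS.\]
These are pairwise orthogonal self-adjoint idempotents, and $\sum_{k\leq n}g_k=1-\prod_{l\leq n}(1-p(l))$. Each $s\in S$ satisfies $s=p(n)s$ for some $n$, so $g_ks=0$ for $k>n$ and $\sum_kg_ks=s$. Likewise $\sum_ksg_k=s$, with finitely many non-zero terms. Let $\pi_{xy}$ be the linear extension of $s\mapsto\pi(x,s,y)$ to $p(x)(\mathbb CS)p(y)$, and form the finite sums
\[\rho(s)=\sum_{k,l}\pi_{kl}(g_ksg_l),\qquad V_y=\sum_k\pi_{ky}(g_kp(y)).\]
Multiplying out gives $\rho(s)\rho(s')=\rho(ss')$ and $\rho(s)^*=\rho(s^*)$, so $\rho$ extends to $C^*(S)$. It also gives
\[V_y^*V_y=\pi(y,p(y),y),\qquad V_x^*\rho(s)V_y=\pi(x,s,y)\quad\text{for }s\in p(x)Sp(y).\]
The projections $\pi(y,p(y),y)$ are pairwise orthogonal, so $V\xi=\sum_yV_y\xi\otimes\delta_y$ defines a contraction $H\to H\otimes\ell^2(X)$. The last equation says that $\pi(b)=V^*(\rho\otimes\mathrm{id})(j(b))V$. Hence $\|\pi(b)\|\leq\|j(b)\|$.
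\end{proof}

We use three basic facts from~\cite[Chapter~3]{RW}. Strong Morita equivalence of $C^*$-algebras is an equivalence relation. Any $C^*$-algebra $A$ is equivalent to $A\otimes\K$. If $P$ is a multiplier projection of a $C^*$-algebra $C$ and $PCP$ generates $C$ as a closed ideal, then $PCP$ is equivalent to $C$.

\begin{Cor}[Steinberg]
If the countable inverse semigroups $S$ and $T$ are strongly Morita equivalent, then so are $C^*(S)$ and $C^*(T)$, and so are $C^*_r(S)$ and $C^*_r(T)$.
\end{Cor}
\begin{proof}
Let $X,p,q,\Theta$ be as in Proposition~\ref{iso}. For each $e\in E(T)$ choose $y_e\in X$ with $e\leq q(y_e)$. If $q(x)=e$, then $x=xq(y_e)=\langle x,y_e\rangle y_e$. Thus $X=\bigcup_eSy_e$ is countable.

Let $A$ and $B$ be the universal algebras of $S$ and $T$, or else the reduced ones. By Proposition~\ref{norms}, the assignment $j(b)\mapsto j(\Theta(b))$ is well defined and isometric, so it extends to a $*$-isomorphism $A_p\cong B_q$. Given $s\in S$, choose $x$ with $s^*s\leq p(x)$. Then
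\[s\otimes E_{yz}=(s\otimes E_{yx})(p(x)\otimes E_{xx})(p(x)\otimes E_{xz}),\]
so $A_p$ generates $A\otimes\K$ as a closed ideal. Hence $A_p$ is strongly Morita equivalent to $A$, and for the same reason $B_q$ is strongly Morita equivalent to $B$.
\end{proof}

\section{Conclusion}
We have derived the Morita equivalence of the universal groupoids, the tight groupoids and both $C^*$-algebras from the single isomorphism $S_p\cong T_q$. The space of germs used in~\cite{Steinberg} is a quotient of our $Z_q$, and much of the original proof goes into constructing that quotient and showing that the formulas descend to it. Definition~\ref{defME} does not call for the quotient. Without it the amplified groupoids come from inverse semigroups, and the comparison can be made there, by algebra alone.

\end{document}
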